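# Approximation Strategies for Freeze-Tag in Trees, Planar Graphs and Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Freeze-Tag problem, robots are placed at vertices of an edge-weighted graph, and all but one of them are asleep. An awake robot travels at unit speed and wakes the robots it visits, which then join the effort. The objective is to minimize the time at which the last robot wakes up.

The problem is strongly NP-hard already on stars. Its approximability on trees was left open by Arkin, Bender, Fekete, Mitchell and Skutella, and the best published ratio for trees has been the $O(\sqrt{\log n})$ that holds in every metric. We give a quasi-polynomial time approximation scheme for trees and, more generally, for planar graphs. Hence no ratio $1+\varepsilon$ is NP-hard on these graphs, unless NP has quasi-polynomial time algorithms. By applying the underlying dynamic program recursively, we also obtain a polynomial-time constant-factor approximation for every class of graphs that excludes a minor. This algorithm is deterministic for trees and planar graphs, and randomized in general. For minor-free graphs a constant is the best one can expect: ratios below $4/3$ are NP-hard on planar graphs with one added vertex.

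## 1 Introduction

This paper concerns the task of activating a swarm when activation requires physical contact. We are given a graph with edge lengths, one awake *source* robot, and a number of sleeping robots. Every robot that has been woken can travel and wake others, and the goal is to finish as early as possible. This is the *Freeze-Tag* problem of Arkin et al. [1].

The problem has an equivalent static form. Whenever a robot is woken, two robots stand at its position and can leave for two new targets. A solution is therefore a binary tree spanning the robots, and its duration is the length of the longest path from the root. In this form Freeze-Tag is closely related to the degree-bounded minimum diameter spanning tree problem [11].

Arkin et al. single out trees as a class in which even a sublogarithmic ratio is difficult to reach. Their table of results lists lower bounds on the approximation ratio as open for trees, for ultrametrics, and for stars with unequal numbers of robots at the leaves [1, Table 1]. We show that none of these classes has such a lower bound, unless NP has quasi-polynomial time algorithms. We also show that trees admit a constant ratio in polynomial time. Both results extend well beyond trees, as shown in Table 1.1.

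**Table 1.1.** Approximability of Freeze-Tag. Ratios refer to polynomial time unless a running time is given.

| Graph class | Earlier work | This paper |
|---|---|---|
| Stars | strongly NP-hard; PTAS for equal numbers of robots, ratio 14 otherwise [1] | $1+\varepsilon$ in time $n^{O(\log^2 n/\varepsilon^2)}$ (Thm. 3.3) |
| Ultrametrics | $2^{O(\sqrt{\log\log n})}$ (see [1]) | as for trees |
| Trees | $O(\sqrt{\log n})$ [11] | $1+\varepsilon$ in time $n^{O(\log^2 n/\varepsilon^2)}$ (Thm. 3.3); $O(1)$ (Thm. 3.4) |
| Planar | $O(\sqrt{\log n})$ [11] | $1+\varepsilon$ in time $n^{O(\log^3 n/\varepsilon^4)}$ (Thm. 3.3); $O(1)$ (Thm. 3.4) |
| $K_p$-minor-free | $O(\sqrt{\log n})$ [11] | $O(1)$, randomized (Thm. 3.4); NP-hard below $4/3$ for $p\ge6$ (Prop. 3.5) |

Two questions are not resolved here: whether the scheme for trees can be made polynomial, and whether arbitrary graphs admit a constant ratio in polynomial time. The constant in Theorem 3.4 is very large, and we have not tried to reduce it.

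### 1.1 State-of-the-Art

**General graphs.** Repeatedly doubling the number of awake robots gives ratio $O(\log n)$, and ratios below $5/3$ are NP-hard [1]. Könemann, Levin and Sinha [11] obtained ratio $O(\sqrt{\log n})$. A constant ratio is known for unweighted graphs with exactly one robot at every vertex [2]. With several robots per vertex, the ratio in [2] becomes $O(\sqrt{\log n})$.

**Geometric instances.** There is a PTAS for points in $\mathbb R^d$ with fixed $d$ [1]. It uses *pseudo-balanced* solutions, in which every root path has $O(\log^2 n)$ edges. Proposition 3.2 below is a sharper statement of the same kind. Recent work has studied worst-case makespans in the plane [4] and a variant in which robots must return home [5].

**Origin of the method.** Our starting point is the approximation scheme of Dereniowski, Kosowski, Uznański and Zou [7] for binary search in weighted trees. We take three ideas from it:

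- Time is divided into few *boxes*, and a dynamic program records only the *load* of each box.
- The solution is restructured so that the error of one box is paid only $O(\log n)$ times along any path.
- A polynomial-time algorithm is obtained by using the expensive routine recursively, on instances small enough to afford it.

Their recursion shrinks the number of vertices and has $\sqrt{\log n}$ levels. Ours shrinks the number of boxes and has a constant number of levels.

We also use embeddings with additive error into graphs of low treewidth. These were introduced for planar graphs by Fox-Epstein, Klein and Schild [9], extended to minor-free graphs in [6], and improved by Filtser and Le [8]. The shortcuts of Section 4.1 follow the idea of the low-hop emulators in [8]. Rounding partial sums along a shallow tree decomposition, as in Section 4.3, is a technique of Lampis [13].

### 1.2 Organization of the Paper

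Section 2 fixes the model and states the external results that we use. Section 3 presents the theorems and derives the approximation scheme from two propositions. The first is a dynamic program for solutions whose root paths have few edges, and is proved in Section 4. The second shows that some near-optimal solution has this form, and is proved in Section 5. Section 6 contains the polynomial-time algorithm.

## 2 Preliminaries

### 2.1 Notation and Model

An instance consists of a connected undirected graph $G=(V,E)$ with non-negative edge lengths, a source robot $s$, and an explicitly listed set $R$ of sleeping robots. Each robot starts at a vertex, and a vertex may hold any number of robots, including none. We write $d$ for the shortest-path distance, identifying a robot with its starting vertex. We put $n=|V|+|R|$ and denote the optimal makespan by $\mathrm{OPT}$. Logarithms are binary, and $\log\log N$ is taken to be at least $1$.

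Let $\rho=\max_{x\in R}d(s,x)$, which we may assume to be positive. In a *doubling round*, every awake robot leaves the vertex of $s$, wakes one robot if any remain, and both return. Such a round takes time at most $2\rho$.

**Observation 2.1.** $\rho\le \mathrm{OPT}\le 2\rho n$. ∎

### 2.2 Wake-Up Trees

We consider rooted trees whose nodes are points of a metric space, each edge having the length given by the metric. The *height* of such a tree is the largest length of a path from the root. Its *depth* is the largest number of edges on such a path.

Given a root $\sigma$ and a set of *items*, a *$(k,b)$-tree* is a tree on $\sigma$ and some of the items, in which $\sigma$ has at most $k$ children and every item has at most $b$ children. A *wake-up tree* is a $(1,2)$-tree rooted at $s$ that contains all of $R$. A wake-up tree can be executed in time equal to its height, and $\mathrm{OPT}$ is the minimum height of a wake-up tree [1].

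A *binary tree in $W\subseteq R$* is a rooted tree on distinct robots of $W$ in which every node has at most two children.

**Observation 2.2.** Let $\beta\ge1$ be an integer. A binary tree with at least $\beta$ nodes can be partitioned into connected subtrees, each with at least $\beta$ and fewer than $3\beta$ nodes.

*Proof.* While at least $\beta$ nodes remain, detach the subtree of a lowest node whose subtree has at least $\beta$ nodes. It has at most $2\beta-1$ nodes. Add the final remainder to the last detached part. ∎

### 2.3 Embeddings and Tree Decompositions

**Theorem 2.3** (Filtser and Le [8]). Let $G$ be an edge-weighted graph with $N$ vertices and diameter $\Delta$, and let $0<\eta<1$.

1. If $G$ is planar, one can compute in polynomial time an edge-weighted graph $\Gamma$ of treewidth $O(\eta^{-1}(\log\log N)^2)$ and a map $f:V(G)\to V(\Gamma)$ such that, for all $u,v$,
$$d_G(u,v)\le d_\Gamma(f(u),f(v))\le d_G(u,v)+\eta\Delta .$$
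2. If $G$ excludes $K_p$ as a minor, for fixed $p$, one can sample in polynomial time such a pair $(\Gamma,f)$ with treewidth $O_p(\eta^{-2}(\log\log N)^2)$. The first inequality always holds, and the second holds in expectation for every pair $u,v$.

**Theorem 2.4** (Korhonen [12]; Bodlaender and Hagerup [3]). For a graph with $N$ vertices and treewidth $w\ge1$, a rooted binary tree decomposition of width $O(w)$ and depth $O(\log N)$ can be computed in time $2^{O(w)}N^{O(1)}$.

## 3 The Results

### 3.1 $(1+\varepsilon)$-Approximation in Quasi-Polynomial Time

The scheme has two components. The first is a dynamic program that records how many robots pass through a separator in each box of time. Every edge of the solution incurs a rounding error, so the number of boxes grows with the depth of the solution. The program comes in two versions, with exact and with rounded counts. The second version will be needed in Section 6.

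**Proposition 3.1.** Let $\Gamma$ be a connected edge-weighted graph with $N$ vertices and treewidth at most $w$, where $w\ge1$. Let $\sigma$ be a vertex, and let some of the other vertices be designated as items. Let $k,b,D$ be positive integers, $\lambda>0$ and $0<\varepsilon\le1$, and put
$$Q=wD(\log\log N)^2/\varepsilon .$$
Let $\mu$ be the largest number of items in a $(k,b)$-tree of height at most $\lambda$ and depth at most $D$. Then one can find a tree of height at most $(1+\varepsilon)\lambda$, with at least $\mu$ items, which is

- **(a)** a $(k,b)$-tree, in time $N^{O(Q)}$, or
- **(b)** a $(2k,2b)$-tree, in time $(Q\log N)^{O(Q)}N^{O(1)}$.

An optimal wake-up tree may have linear depth. The second component removes this difficulty.

**Proposition 3.2.** For $0<\varepsilon\le1$, every instance has a wake-up tree of height at most $(1+\varepsilon)\mathrm{OPT}$ and depth at most $D=\lceil 6\varepsilon^{-1}\log n\rceil+2$.

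We now combine the two. Suppose first that $G$ has treewidth $w$. Represent every sleeping robot by an item, attached to its vertex by a pendant edge of length zero. Apply Proposition 3.1(a) with $k=1$, $b=2$ and the value $D$ above, for $\lambda=(1+\varepsilon)^i\rho$, $i=0,1,\dots$, until the returned tree contains all robots. By Proposition 3.2 this happens for some $\lambda\le(1+\varepsilon)^2\mathrm{OPT}$, and by Observation 2.1 it takes $O(\varepsilon^{-1}\log n)$ trials. The result has height at most $(1+\varepsilon)^3\mathrm{OPT}$, and $Q=O(w\log^2n/\varepsilon^2)$.

Suppose next that $G$ is planar. Delete all vertices at distance more than $2\rho$ from $s$. This preserves the distances between robots and leaves diameter at most $4\rho$. Apply Theorem 2.3(1) with $\eta=\varepsilon/(4D)$. Every edge of the tree from Proposition 3.2 grows by at most $\varepsilon\rho/D$, so its height in $\Gamma$ is at most $(1+2\varepsilon)\mathrm{OPT}$. Run the preceding algorithm on $\Gamma$. Distances in $\Gamma$ dominate those in $G$, so the result has height at most $(1+\varepsilon)^2(1+2\varepsilon)\mathrm{OPT}$ in $G$. Here
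$$Q=O\big(D^2(\log\log n)^4/\varepsilon^2\big)=O(\log^3n/\varepsilon^4).$$
Rescaling $\varepsilon$ gives our first theorem.

**Theorem 3.3.** For every $0<\varepsilon<1$, Freeze-Tag has a deterministic $(1+\varepsilon)$-approximation algorithm running in time $n^{O(w\log^2n/\varepsilon^2)}$ on graphs of treewidth $w$, and in time $n^{O(\log^3n/\varepsilon^4)}$ on planar graphs. ∎

### 3.2 Extension: A Poly-Time $O(1)$-Approximation Algorithm

Proposition 3.1(b) runs in polynomial time when the depth is a small power $h$ of $\log n$. A binary tree of this depth holds few robots. We therefore run the program on *units*: groups of about $b$ robots that a single visitor can wake quickly. With $b\approx m^{1/h}$, a tree of units of depth $h$ can hold $m$ robots.

The units are found by the same procedure, applied recursively. Each level of recursion divides the logarithm of the group size by roughly $h$, so constantly many levels suffice. The main point to prove is that greedily chosen units, found without any knowledge of the optimal tree, can be assembled into a tree nearly as good. This is done in Section 6.

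**Theorem 3.4.** There is an absolute constant $C$ with the following property. For every fixed $p$, Freeze-Tag on $K_p$-minor-free graphs has a randomized polynomial-time algorithm which returns a schedule of makespan at most $C\cdot\mathrm{OPT}$ with probability $1-2^{-\Omega(n)}$. For planar graphs and graphs of bounded treewidth, the algorithm is deterministic.

The ratio does not depend on $p$. It cannot be brought arbitrarily close to $1$.

**Proposition 3.5.** Approximating Freeze-Tag within a factor below $4/3$ is NP-hard on graphs that become planar after deleting one vertex. Such graphs are $K_6$-minor-free.

*Proof.* We reduce from the question whether a planar graph $F$ without isolated vertices has a vertex cover of size $k$, which is NP-complete [10]. Subdivide every edge of $F$ once, add a vertex $a$ adjacent to all original vertices, and give all edges length $1$. Place the source and $k-1$ other robots at $a$, $\deg_F(v)$ robots at each original vertex $v$, and one robot at each subdivision vertex.

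If a cover exists, the $k$ robots at $a$ reach it at time $1$. The robots woken there cross all edges of $F$, and everyone is awake at time $3$.

Conversely, take a wake-up tree of height less than $4$. The graph is bipartite, so a robot at a subdivision vertex is woken at a positive even time, which must be $2$. Hence some robot is at an endpoint of that edge at time $1$. Only $k$ robots are awake before time $1$, so their positions at time $1$ include a vertex cover. ∎

## 4 Proof of Proposition 3.1: Dynamic Programming over Box Loads

### 4.1 Preprocessing: Shortcuts and Time Boxes

We will round edge lengths, so we first make sure that shortest paths have few edges.

**Lemma 4.1.** In time $2^{O(w)}N^{O(1)}$ one can compute a graph $\Gamma'$, with the same vertices and distances as $\Gamma$, such that:

1. $\Gamma'$ comes with a binary tree decomposition of depth $O(\log N)$ and bag size at most $w'=O(w\log\log N)$;
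2. any two vertices are joined in $\Gamma'$ by a shortest path with at most $g=O(\log\log N)$ edges.

*Proof.* Take the decomposition of Theorem 2.4, with bags $B(x)$, and let $J=O(\log\log N)$ be such that its depth is at most $2^J$. For a node $x$ at depth $q\ge1$ and for $0\le j\le J$, let $x^j$ be the ancestor of $x$ at depth $2^j\lfloor (q-1)/2^j\rfloor$. Enlarge the bag of $x$ by all the original bags $B(x^j)$.

For a fixed $j$, a bag $B(y)$ is added either to no node, or to all descendants of $y$ at most $2^j$ levels below it. The enlarged bags therefore form a tree decomposition. In $\Gamma'$, join any two vertices of a common enlarged bag by an edge whose length is their distance in $\Gamma$. This gives (1).

For (2), let $u\in B(x)$ and $v\in B(y)$. Every interval of depths splits into $O(J)$ intervals of the form $[q,q+2^j]$ with $2^j$ dividing $q$. Split both vertical parts of the path from $x$ to $y$ in this way, obtaining nodes $x=x_0,x_1,\dots,x_l=y$ with $l=O(J)$. Both $B(x_i)$ and $B(x_{i+1})$ are contained in the enlarged bag of the lower of these two nodes.

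Fix a shortest path from $u$ to $v$, and put $u_0=u$. Given a vertex $u_i\in B(x_i)$ on this path, the part from $u_i$ to $v$ meets $B(x_{i+1})$, because $x_{i+1}$ lies between $x_i$ and $y$. Let $u_{i+1}$ be a vertex where it does. After removing repetitions, $u_0,\dots,u_l,v$ is the required path in $\Gamma'$. ∎

Define the box size and the number of boxes by
$$\omega=\frac{\varepsilon\lambda}{(g+1)D},\qquad L=\lfloor\lambda/\omega\rfloor+(g+1)D .$$
Then $L\omega\le(1+\varepsilon)\lambda$ and $w'L=O(Q)$. An edge of $\Gamma'$ of length $\ell$ is given the *duration* $\lfloor \ell/\omega\rfloor+1$.

We use the usual time-expanded network. Its nodes are the pairs $(v,t)$ with $0\le t\le L$. For every edge $\{u,v\}$ of duration $e$, it has arcs $(u,t)\to(v,t+e)$ and $(v,t)\to(u,t+e)$ for all $t\le L-e$.

A *labeling* assigns a time $t(u)\in\{1,\dots,L\}$ to some of the items. A labeled item creates a *demand* of $1$ at $(u,t(u))$ and, if $t(u)<L$, a *supply* of $b$ at $(u,t(u)+1)$. There is also a supply of $k$ at $(\sigma,0)$.

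Given non-negative *loads* on the arcs, let $\mathrm{in}(v,t)$ and $\mathrm{out}(v,t)$ be the total loads entering and leaving $(v,t)$. For $c\in\{1,2\}$, the loads are *$c$-feasible* if at every node
$$\mathrm{out}(v,t)+\mathrm{dem}(v,t)\le \mathrm{in}(v,t)+c\cdot\mathrm{sup}(v,t).\tag{4.1}$$

**Lemma 4.2.**

1. Some labeling of $\mu$ items has $1$-feasible integer loads in which all totals $\mathrm{in}(v,t)$ and $\mathrm{out}(v,t)$ are at most $N$.
2. If a labeling has $c$-feasible loads, then a $(ck,cb)$-tree of height at most $(1+\varepsilon)\lambda$ on the labeled items can be computed in time polynomial in $N$ and $L$.

*Proof.* (1) Take a tree attaining $\mu$ and process it from the root. Route each of its edges along a shortest path with at most $g$ edges. The route starts at the supply node of the parent, and its arrival time is the label of the child. Each tree edge adds at most $g+1$ boxes beyond its length divided by $\omega$, so all labels are at most $L$. Let the load of an arc be the number of routes using it. There are at most $N$ routes, and none visits a node twice.

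(2) For a fixed labeling, (4.1) is a network flow system with integer data. It therefore has an integer solution, computable in polynomial time. The network is acyclic, so this solution yields a path to every demand from a supply node, with each supply used at most $c$ times its value.

Make the owner of that supply the parent of the item. Put $t(\sigma)=0$. Labels strictly increase from parent to child, and their distance is at most $\omega$ times the difference of the labels. We obtain a tree rooted at $\sigma$ of height at most $L\omega$. ∎

### 4.2 Dynamic Programming Routine with Exact Loads

Assign each edge of $\Gamma'$ to one bag containing both its endpoints, and process the decomposition from the leaves upwards. A *state* records, for every vertex $v$ of the current bag and every $t$, the contributions to $\mathrm{in}(v,t)$ and $\mathrm{out}(v,t)$ of the edges processed so far. Its *value* is the largest number of labeled items among the vertices already removed. At each node of the decomposition we perform three steps.

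1. Combine a state of each child by adding their totals.
2. Process the edges assigned to the node one at a time. For each, try all loads on its at most $2L$ arcs and add them to the totals.
3. For every vertex $v$ that is absent from the parent bag, try all labels, or no label, and test (4.1) for all $t$. Then remove $v$. At the root, do this for every vertex of the bag.

When $v$ is removed, all its edges have been processed, so the test uses the full totals. Restrict loads and totals to $\{0,\dots,N\}$ and take $c=1$. There are $N^{O(w'L)}=N^{O(Q)}$ states, and each step takes time polynomial in this number. Backtracking gives a labeling of maximum value, and Lemma 4.2 proves part (a).

### 4.3 Dynamic Programming Routine with Rounded Loads

An arc load passes through at most $P=O(w'\log N)$ additions of non-zero terms before it is tested. Put
$$\delta=\frac1{2(2P+1)(L+1)},\qquad \Sigma=\{0\}\cup\{(1+\delta)^i: i\ge0,\ (1+\delta)^i\le 2N\}.$$
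We run the same routine with three changes. Loads are chosen from $\Sigma$. Every sum is rounded up to $\Sigma$, and the state is discarded if this is impossible. Finally, with $\widetilde{\mathrm{in}}$ and $\widetilde{\mathrm{out}}$ denoting the stored totals, the test becomes
$$\widetilde{\mathrm{out}}+\mathrm{dem}\le(1+\delta)^{P+1}\big(\widetilde{\mathrm{in}}+\mathrm{sup}\big).\tag{4.2}$$
A stored total is at least the true sum of the chosen loads, and at most $(1+\delta)^P$ times that sum.

**Lemma 4.3.** The modified routine accepts a labeling of at least $\mu$ items, and every labeling it accepts has $2$-feasible loads.

*Proof.* Round the loads of Lemma 4.2(1) up to $\Sigma$. Each stored total is then between $1$ and $(1+\delta)^{P+1}\le 2$ times the original one. So no state is discarded, and (4.2) follows from (4.1).

Conversely, put $\gamma=(1+\delta)^{2P+1}$. The true totals of any accepted solution satisfy $\mathrm{out}+\mathrm{dem}\le\gamma(\mathrm{in}+\mathrm{sup})$. Multiply the load of every arc leaving time $t$ by $\gamma^{L-t}$, and mark the new totals with primes. Every arc entering time $t$ leaves a time at most $t-1$. Hence, at a node of time $t$,
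$$\mathrm{out}'+\mathrm{dem}\le\gamma^{L-t}(\mathrm{out}+\mathrm{dem})\le\gamma^{L-t+1}(\mathrm{in}+\mathrm{sup})\le \mathrm{in}'+\gamma^{L+1}\,\mathrm{sup}.$$
By the choice of $\delta$, we have $\gamma^{L+1}\le e^{1/2}<2$. ∎

Since $|\Sigma|=O(Q\log^2N)$, there are $(Q\log N)^{O(Q)}$ states. Together with Lemma 4.2(2), this proves part (b). ∎

## 5 Proof of Proposition 3.2: Reducing the Number of Hops

Take an optimal wake-up tree, and let $\theta(v)$ be the time at which it wakes $v$. Add dummy leaves, each at the position of its parent, so that every robot of $R$ has exactly two children. Let $M(v)$ be the number of dummy leaves in the subtree of $v$. Then $1\le M(v)\le n$.

For every robot of $R$, call a child of larger weight $M$ *heavy* and the other child *light*, breaking ties arbitrarily. A light child has at most half the weight of its parent.

Put $\omega=\varepsilon\,\mathrm{OPT}/(3\log n)$, and divide time into boxes $[i\omega,(i+1)\omega)$. A *group* is a maximal sequence $v_1,\dots,v_q$ of robots woken in the same box, each after the first being the heavy child of the previous one. Any two robots of a group are at distance at most $\omega$. Let $y_i$ be the light child of $v_i$, and let $z$ be the heavy child of $v_q$. Each of $y_1,\dots,y_q,z$ is either a dummy leaf or the first robot of its own group.

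Put $\kappa_i=\log(M(v_1)/M(y_i))$. Then $\kappa_i\ge1$ and $\sum_i2^{-\kappa_i}\le1$. By Kraft's inequality, there is a binary tree with leaves $y_1,\dots,y_q$ in which $y_i$ has depth at most $\lceil\kappa_i\rceil$. After suppressing nodes with one child, it has exactly $q-1$ internal nodes. Fill these with $v_2,\dots,v_q$, and give $v_1$ two children: the root of this tree, and $z$.

Performing this replacement in all groups gives a new wake-up tree. Apart from its first edge, a path from $s$ to a dummy leaf consists of steps of two kinds.

- A *heavy step* goes from $v_1$ to $z$. It is one edge, of length at most $\theta(z)-\theta(v_1)$.
- A *light step* goes from $v_1$ to some $y_i$. It has at most $\lceil\kappa_i\rceil+1\le3\kappa_i$ edges. Its length is at most $3\kappa_i\omega+d(v_i,y_i)\le3\kappa_i\omega+\theta(y_i)-\theta(v_1)$.

Each step leads to a descendant in the original tree. Hence $M$ does not increase along the path, and the values $\kappa_i$ of its light steps sum to at most $\log n$. The path therefore has length at most $\mathrm{OPT}+3\omega\log n=(1+\varepsilon)\mathrm{OPT}$, and its light steps contain at most $3\log n$ edges.

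Every heavy step, except possibly a final one to a dummy leaf, moves $\theta$ to a later box. There are thus at most $\mathrm{OPT}/\omega+1=3\varepsilon^{-1}\log n+1$ heavy steps. Every robot lies on a path to a dummy leaf, so deleting the dummies completes the proof. ∎

## 6 Proof of Theorem 3.4: A Constant-Factor Approximation Algorithm

Fix $p$, and put
$$h=\lfloor(\log n)^{1/60}\rfloor,\qquad D=h^{14}.$$
We assume $h\ge432$. Otherwise $n$ is bounded by an absolute constant, and the instance is solved by enumeration. Throughout the recursion, $n$, $h$ and $D$ keep these values.

We first transfer Proposition 3.1(b) to minor-free graphs. From now on, an item $u$ has a position in $G$ and a *delay* $\tau(u)\ge0$. Distances are measured as if $u$ were attached to its position by a pendant edge of length $\tau(u)$.

**Lemma 6.1.** There is a randomized polynomial-time procedure $\mathrm{Search}(c,k,b,\lambda)$ which, given at most $n$ items, returns a $(k,2b)$-tree rooted at the vertex $c$, of height at most $18\lambda$. If some $(k,b)$-tree rooted at $c$ has height at most $\lambda$, depth at most $D$ and $\mu$ items, then the output has at least $\mu/4$ items with probability at least $1-2^{-n}$. For planar graphs and graphs of bounded treewidth, the procedure is deterministic.

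*Proof.* Restrict $G$ and the items to the vertices within distance $\lambda$ of $c$. The restricted graph has diameter at most $2\lambda$, and it contains shortest paths for all edges of the assumed tree. Apply Theorem 2.3(2) with $\eta=1/D$, and attach the items to the host graph by their pendant edges.

The path from the root to any item of the assumed tree grows by at most $2\lambda$ in expectation. The expected fraction of items for which it grows by more than $8\lambda$ is therefore at most $1/4$. With probability at least $1/2$, this fraction is at most $1/2$. No edge becomes shorter, so the remaining items form a $(k,b)$-tree, of height at most $9\lambda$.

Apply Proposition 3.1(b) with height bound $9\lambda$ and $\varepsilon=1$. Of the at most $2k$ branches at the root, keep the $k$ largest. Repeat the experiment $n$ times and return the largest tree found. Its height does not increase when measured in $G$.

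We have $Q=O_p(D^3(\log\log n)^4)$ and $D^3\le(\log n)^{0.7}$. Hence $(Q\log n)^{O(Q)}=n^{o(1)}$, and the running time is polynomial. For planar graphs, use Theorem 2.3(1) instead. For bounded treewidth, no embedding is needed. ∎

The whole algorithm will call Search polynomially many times. In the analysis we assume that all these calls succeed, which happens with probability $1-2^{-\Omega(n)}$.

A *$k$-crew* with *base* $c$, *members* $X\subseteq R$ and *time* $\tau$ is a schedule of the following kind. It starts with $k$ awake robots at $c$, called visitors, and uses only them and the robots of $X$. At time $\tau$, all of $X$ is awake and all participants are at $c$.

Every member starts within distance $\tau$ of the base. A crew can be *truncated* to any smaller number of members, without increasing its time. To do so, keep the members that wake first, breaking ties so that each robot comes after the one that woke it.

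The procedure $\mathrm{Grow}(W,c,k,m,r)$, given as Algorithm 6.1, looks for a large $k$-crew with base $c$ and members in $W$. Its parameters are as follows.

- For $m\le D$, put $\Lambda(m)=4$ and $\alpha(m)=288$.
- For $m>D$, put $b=\max\{h,\lceil m^{1/h}\rceil\}$, $\Lambda(m)=b^7$ and $\alpha(m)=11376\,\alpha(36b^2)$.

**Observation 6.2.** Let $D<m\le n$ and $t=\lfloor\log_bm\rfloor$. Then $14\le t\le h\le b$, and
$$36b^2\le2b^7\le\max\{D,\,m^{8/h}\}.$$

*Proof.* We have $t\le h$ because $b\ge m^{1/h}$. If $b=h$, the other claims are immediate. Otherwise $y=m^{1/h}>h\ge432$ and $b\le2y$. Then $b^{14}\le y^{28}\le m$ and $2b^7\le256y^7\le y^8$. ∎

It follows that $\Lambda(m)\le\sqrt m$ for all $16\le m\le n$. Moreover, $\log n<(h+1)^{60}\le(h/8)^{120}$. So, starting from any $m\le n$, at most $120$ applications of $m\mapsto m^{8/h}$ bring $m$ below $D$. In particular, $\alpha(m)$ is well defined and bounded by an absolute constant.

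---

**Algorithm 6.1.** $\mathrm{Grow}(W,c,k,m,r)$

1. If $m\le D$, take the robots of $W$ as items with delay $0$. Return the crew that executes $\mathrm{Search}(c,k,2,2r)$.
2. Otherwise put $\alpha'=\alpha(36b^2)$ and start with an empty collection $\mathcal U$ of *units*.
3. For $r'=2r/2^i$, where $i$ runs from $\lceil\log h\rceil$ down to $0$, repeat the following until a full pass over the vertices adds no unit.
   - Let $W'$ be the set of robots of $W$ that belong to no unit.
   - For each vertex $c'$ in turn, call $\mathrm{Grow}(W',c',1,36b^2,r')$.
   - As soon as a call returns at least $6b$ members, truncate the crew to $6b$ members. Add it to $\mathcal U$, with position $c'$ and delay $\alpha'r'$, and start a new pass.
4. Take the units as items. Return the crew that executes $\mathrm{Search}(c,k,3b,316\alpha'r)$.

---

The recursion has constant depth, and each invocation makes polynomially many recursive calls. Thus Grow runs in polynomial time. The proof of the next lemma explains how the trees in lines 1 and 4 are executed.

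**Lemma 6.3.** The procedure $\mathrm{Grow}(W,c,k,m,r)$ returns a $k$-crew of time at most $\alpha(m)r$. Suppose that $W$ contains $k$ disjoint binary trees, each with at least $m$ nodes and height at most $r$, whose roots are within distance $r$ of $c$. Then the crew has at least $km/\Lambda(m)$ members.

*Proof.* We use induction on $m$.

**The case $m\le D$.** Search returns a $(k,4)$-tree of height at most $36r$. The visitors go to the children of $c$. Each woken robot visits its own children from the nearest to the farthest, returning home in between. It reaches every child within seven times the length of the corresponding edge. Finally everyone goes to $c$. The total time is at most $(7+1)\cdot36r=288r$.

Under the hypothesis, prune each of the $k$ trees to $m$ nodes and attach its root to $c$. This gives a $(k,2)$-tree of height at most $2r$ and depth at most $D$, with $km$ items. Lemma 6.1 yields at least $km/4$ members.

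**The case $m>D$: time.** Put $\lambda=316\alpha'r$. Search returns a $(k,6b)$-tree of units of height at most $18\lambda$. The units are pairwise disjoint, and by induction each can be woken within its delay.

Send the visitors to the bases of the children of $c$. Once a unit is awake, its $6b$ members serve as visitors for its children. The pendant edges pay for the delays, so all units of the tree are awake by time $18\lambda$. Everyone can be back at $c$ by time $36\lambda=\alpha(m)r$.

It remains to bound the number of members under the hypothesis. We do this by exhibiting a good tree on the units of $\mathcal U$.

**Every large tree of small height meets a fast unit.** Let $Y$ be a binary tree in $W$ with at least $36b^2$ nodes and height $x\le2r$. We claim that
$$Y\text{ contains a member of a unit with delay at most }\alpha'(2x+2r/h).\tag{6.1}$$
Let $r'$ be the least value in line 3 with $r'\ge x$. Then $r'\le2x+2r/h$. Suppose that $Y$ is disjoint from all units during the last pass for $r'$. By induction, the call at the vertex of the root of $Y$ returns at least $36b^2/\Lambda(36b^2)\ge6b$ members. That pass would then add a unit, a contradiction.

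**A hierarchy of clusters.** Let $t=\lfloor\log_bm\rfloor$ and $\beta_j=b^{t-j}$. Prune each of the $k$ given trees to exactly $\beta_0$ nodes, and call the results the *clusters of level $0$*. For $j=1,\dots,t$, use Observation 2.2 to partition every cluster of level $j-1$ into connected clusters of level $j$, with sizes in $[\beta_j,3\beta_j)$. Each cluster has fewer than $3b$ subclusters at the next level.

Let $\mathrm{top}(X)$ be the highest node of a cluster $X$, and let $X_j(v)$ be the cluster of level $j$ containing $v$. Let $a_j(v)$ be the length of the tree path from the root to $\mathrm{top}(X_j(v))$. Then
$$0=a_0(v)\le a_1(v)\le\dots\le a_t(v)\le r .$$
For a cluster $X$ of level $j\le t-6$, define
$$\xi(X)=\frac1{|X|}\sum_{v\in X}\big(a_{j+6}(v)-a_j(v)\big)\le r,\qquad \tau_X=\alpha'\big(4\xi(X)+2r/h\big).$$

**Each cluster contains many small trees.** We claim that $X$ contains at least $36b^2$ disjoint binary trees, each with at least $36b^2$ nodes, all lying within tree distance $2\xi(X)$ of $\mathrm{top}(X)$.

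Call $v\in X$ *near* if $a_{j+6}(v)-a_j(v)\le2\xi(X)$. At least half of the nodes of $X$ are near. Consider the clusters $Z\subseteq X$ of level $j+3$ in which at least a quarter of the nodes are near. The other clusters of that level contain at most $|X|/4$ near nodes in total. So the clusters $Z$ contain at least $|X|/4$ nodes, and there are at least $\beta_j/(12\beta_{j+3})=b^3/12$ of them.

The near nodes of each such $Z$ meet at least $\beta_{j+3}/(12\beta_{j+6})=b^3/12$ clusters of level $j+6$. The paths from $\mathrm{top}(Z)$ to the tops of these clusters form a binary tree inside $Z$. It has at least $b^3/12$ nodes, all within tree distance $2\xi(X)$ of $\mathrm{top}(X)$. Since $b\ge432$, we have $b^3/12\ge36b^2$, which proves the claim. We call these trees the *samples* of $X$.

**Each cluster gets its own unit.** Say that a unit is *suitable* for $X$ if its delay is at most $\tau_X$ and it has a member in a sample of $X$. By (6.1), every sample of $X$ meets a unit suitable for $X$.

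A robot lies in at most one sample per level, and hence in at most $t\le b$ samples. A unit has $6b$ members, so it meets at most $6b^2$ samples. Any $l$ clusters have at least $36b^2l$ samples in total, and therefore at least $l$ suitable units. By Hall's theorem, we can choose pairwise distinct suitable units $u(X)$ for all clusters $X$ of levels $0,\dots,t-6$.

The base of $u(X)$ is within distance $\tau_X$ of each of its members, and its pendant edge has length at most $\tau_X$. So the item $u(X)$ is within distance $2\xi(X)+2\tau_X\le3\tau_X$ of $\mathrm{top}(X)$.

**The tree of units.** Make $u(X)$ a child of $c$ if $X$ has level $0$. Otherwise make it a child of the unit of the cluster one level above. This is a $(k,3b)$-tree of depth at most $h\le D$. For a node $v$, the path from $c$ to $u(X_{t-6}(v))$ has length at most
$$2r+6\sum_{j=0}^{t-6}\tau_{X_j(v)}.\tag{6.2}$$

Average over all $kb^t$ nodes $v$. The mean of $\xi(X_j(v))$ equals the mean of $a_{j+6}(v)-a_j(v)$, and for every $v$ we have $\sum_j(a_{j+6}(v)-a_j(v))\le6r$. Since $t\le h$, the mean of (6.2) is at most
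$$2r+6\alpha'(24r+2r)\le158\alpha'r=\lambda/2 .$$
Thus (6.2) is at most $\lambda$ for at least half of the nodes. These nodes lie in at least $kb^t/(6b^6)$ clusters of level $t-6$. The paths to the corresponding units form a $(k,3b)$-tree of height at most $\lambda$.

By Lemma 6.1, line 4 finds at least $kb^{t-6}/24$ units. Since $m<b^{t+1}$, their total number of members is at least
$$6b\cdot\frac{kb^{t-6}}{24}=\frac{kb^{t-5}}4\ge\frac{km}{b^7}.\qquad∎$$

We can now finish the proof of Theorem 3.4. By Observation 2.1, one of $O(\log n)$ values $r=2^i\rho$ satisfies $\mathrm{OPT}\le r<2\,\mathrm{OPT}$. We try all of them and keep the best schedule, so it suffices to analyze this value.

The algorithm works in phases. At the start of a phase, all $k$ awake robots are at the vertex of $s$. Let $W$ be the set of sleeping robots, and put $m=\lfloor|R|/(6k)\rfloor$. If $m>8$, we execute the crew $\mathrm{Grow}(W,s,k,m,r)$. We stop after $122$ phases, or earlier if $m\le8$, and complete the schedule by doubling rounds.

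The hypothesis of Lemma 6.3 holds in every phase. Indeed, delete $s$ from an optimal wake-up tree and apply Observation 2.2 with $\beta=m$. This gives at least $|R|/(3m)\ge2k$ disjoint binary trees, each with at least $m$ nodes. At least $k$ of them contain no awake robot. Their heights, and the distances of their roots from $s$, are at most $\mathrm{OPT}\le r$.

A phase therefore takes time $O(\mathrm{OPT})$ and ends with at least $km/\Lambda(m)$ awake robots. Since $|R|/(6k)<m+1\le2m$, the next value of $m$ is at most $2\Lambda(m)$. If $m>D$, this is at most $\max\{D,m^{8/h}\}$ by Observation 6.2. If $m\le D$, it is at most $8$. Hence $m\le8$ holds within $122$ phases.

At that point $|R|<54k$, so six doubling rounds wake all remaining robots, in time at most $12\,\mathrm{OPT}$. The makespan is $O(\mathrm{OPT})$, and none of the constants in this bound depends on $p$. ∎
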